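\documentclass[11pt]{article}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.7]{geometry}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\dom}{\mathsf{D}}
\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cX}{\mathscr{X}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\erre}{\mathbb{R}}
\newcommand{\enne}{\mathbb{N}}
\newcommand{\intt}{\int_0^t\!\!\int_D}
\newcommand{\intT}{\int_0^T\!\!\int_D}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
\numberwithin{equation}{section}

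\title{A sharp well-posedness criterion for dissipative SPDEs\\
  with singular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine the maximal monotone graphs $\beta$ for which the
  equation $dX+AX\,dt+\beta(X)\,dt\ni B(t,X)\,dW$, with $A$ a
  Markovian operator in variational form, always has a strong
  solution. Let $1\leq q\leq\infty$. Well-posedness holds for all
  diffusion coefficients whose pointwise variance is $q$-integrable
  if and only if $(1+\abs{\beta})^{1-1/q}$ is integrable at neither
  end of the domain of $\beta$. The criterion is the same for all $A$.
  For $q=1$ it gives the well-posedness theorem of Marinelli and
  Scarpa without its symmetry, compactness and ultracontractivity
  hypotheses, and with uniqueness among all strong solutions. For
  $q>1$ it covers drifts that blow up at finite points, where the
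  noise need not vanish.
\end{abstract}


\section{Introduction}
\label{sec:intro}
The purpose of this paper is to characterize the nonlinearities
$\beta$ for which the stochastic evolution equation on $L^2(D)$
\begin{equation}
  \label{eq:0}
  dX(t)+AX(t)\,dt+\beta(X(t))\,dt\ni B(t,X(t))\,dW(t),
  \qquad X(0)=X_0,
\end{equation}
is well posed in the strong sense, that is, with $\beta(X)$
represented by an integrable function. Here $D$ is a finite measure
space, $A$ is a linear variational operator whose resolvent is
sub-Markovian and contracting in $L^1(D)$, $\beta$ is a maximal
monotone graph on the real line, $W$ is a cylindrical Wiener process,
and $B$ is locally Lipschitz continuous with Hilbert-Schmidt values.

The classical variational theory \cite{KR,Pard} applies to
\eqref{eq:0} under growth restrictions on $\beta$. After a pathwise
result by Barbu \cite{Barbu} for additive noise, these restrictions
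were removed by Marinelli and Scarpa \cite[Theorem~2.2]{MS}. They
assume that $\beta$ is defined on all of $\erre$, that its potential
$j$ is even, that the form domain of $A$ is compactly embedded in
$L^2(D)$, and that a power of the resolvent maps $L^1(D)$ into
$L^\infty(D)$. They obtain uniqueness within a class $\mathscr{J}$ of
solutions $(X,\xi)$, $\xi\in\beta(X)$, for which $j(X)+j^*(\xi)$ is
integrable. They leave unconditional well-posedness as an open
problem, and point out that $\dom(\beta)=\erre$ is unnecessary for
deterministic equations. In \cite{MS-ref} the same authors prove
continuity of paths and moment estimates, and allow measurable initial
data and locally Lipschitz $B$. That paper keeps the hypotheses on $A$
and on $\dom(\beta)$, requires
$\limsup_{\abs{r}\to\infty}j(r)/j(-r)<\infty$, and again has
conditional uniqueness. Semimartingale noise, which we do not consider,
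is treated in \cite{MS-semi}. More recently, Marinelli \cite{M25} has
proved existence and uniqueness of mild solutions without any symmetry
of $j$ or variational structure, when $\dom(\beta)=\erre$, the
semigroup is compact, and the noise is additive with bounded
stochastic convolution.

If $\dom(\beta)\neq\erre$, strong solutions are known to exist for
noise that vanishes at the ends of the domain (see, e.g.,
\cite{Bert,SZ}). For other noise it is customary to weaken the notion
of solution, by variational inequalities \cite{BenRas} or by adding a
reflection measure \cite{DMZ,NP,STVZ}. Zambotti \cite{Zamb} showed that
no such measure is needed for the drift $cu^{-3}$ and space-time white
noise on an interval. The closest analogue of our result is
finite-dimensional: a Brownian motion in a convex potential on a
half-line has no boundary local time precisely when the potential is
infinite at the boundary (see L\'epingle \cite[\S4]{Lep}).

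Our main contribution is a necessary and sufficient condition. Let
$(a,b)\ni0$ be the interior of $\dom(\beta)$ and $1\leq q\leq\infty$.
We show that \eqref{eq:0} is well posed for all $B$ whose pointwise
variance is $q$-integrable in time and space if and only if
\[
  \int_a^0(1+\abs{\beta})^{1-1/q}
  =\int_0^b(1+\abs{\beta})^{1-1/q}=\infty.
\]
For $q=1$ there is no restriction on the noise and the condition reads
$\dom(\beta)=\erre$. This case already contains the well-posedness
theorems of \cite{MS,MS-ref}, frees them from symmetry, compactness
and ultracontractivity, and solves the problem of unconditional
well-posedness. For $q=\infty$ the condition says that the set
$\{j<\infty\}$ is open. In particular, the equation with logarithmic
potential has no strong solution for constant additive noise, however
small. To our knowledge, both directions of the criterion are new for
\eqref{eq:0}.

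The text is organized as follows. The results are stated in
Section~\ref{sec:results} and illustrated in Section~\ref{sec:ex}. In
Section~\ref{sec:prelim} we prove an It\^o inequality for convex
functionals of linear growth. It requires only integrability of the
drift, and this is what makes uniqueness unconditional. In
Section~\ref{sec:reg} we show, for every $\beta$ and without
compactness, that the solutions to the Yosida-regularized equations
converge strongly. The integral condition enters in
Section~\ref{sec:add}, where it provides test functions concentrated
near the ends of $\dom(\beta)$ whose It\^o correction is negligible.
This forces the regularized drifts to be uniformly integrable.
Multiplicative noise is treated in Section~\ref{sec:pf}. Necessity is
proved in Section~\ref{sec:nec}, by comparison with a time-changed
reflected Brownian motion.

Several ingredients are borrowed. The scheme consisting of Yosida
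regularization, weak compactness in $L^1$, smoothing by the resolvent
and a fixed point is that of \cite{MS}, and goes back in part to
Br\'ezis \cite{Bre}. The localization and the moment estimates follow
\cite{MS-ref}. The first half of Lemma~\ref{lm:BS} is due to Br\'ezis
and Strauss \cite{BS}. Testing with truncations is a standard device
for equations with $L^1$ data (see \cite{six}, and \cite{SapZim} in
the stochastic case). Deducing convergence of a penalization from an
improved bound on the penalty term is familiar for ordinary SDEs
(cf.~\cite[Chapter~4]{PR}).


\section{Main results}
\label{sec:results}

\subsection{Notation}
Throughout, $D$ is a measure space with countably generated
$\sigma$-algebra and total mass $0<\abs{D}<\infty$. We set $H:=L^2(D)$,
with norm $\norm{\cdot}$ and scalar product $\ip{\cdot}{\cdot}$. The
separable Hilbert space $V$ is densely and continuously embedded in
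$H$, and $\ip{\cdot}{\cdot}$ also denotes the duality between $V^*$ and
$V$. For a fixed $T>0$ we put
\[
  \cX:=C([0,T];H)\cap L^2(0,T;V).
\]
The stochastic basis $(\Omega,\cF,(\cF_t),\P)$ satisfies the usual
conditions and carries a cylindrical Wiener process $W$ on a separable
Hilbert space $U$ with orthonormal basis $(e_k)$. We write $G\cdot W$
for stochastic integrals and $\cL^2$ for the space of Hilbert-Schmidt
operators from $U$ to $H$. The \emph{pointwise variance} of
$G\in\cL^2$ is the function
\[
  \rho(G):=\sum_k\abs{Ge_k}^2,\qquad\text{so that}\qquad
  \int_D\rho(G)=\norm{G}_{\cL^2}^2.
\]
By the Cauchy-Schwarz inequality,
\begin{equation}
  \label{eq:rho}
  \norm{\rho(G)-\rho(G')}_{L^1(D)}
  \leq\norm{G-G'}_{\cL^2}\norm{G+G'}_{\cL^2}.
\end{equation}
Finally, $T_k(r):=(-k)\vee(r\wedge k)$, and $\lesssim$ denotes
inequality up to a constant factor.

\subsection{Assumptions}
Assumptions A, B and C below hold in the whole paper.

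\smallskip\noindent
\textbf{Assumption A.} The operator $A\colon V\to V^*$ is linear and
bounded, and
\begin{itemize}
\item[(i)] there is $C>0$ such that $\ip{Av}{v}\geq0$ and
  $\ip{Av}{v}+\norm{v}^2\geq C\norm{v}_V^2$ for all $v\in V$;
\item[(ii)] $J_\delta:=(I+\delta A)^{-1}$ satisfies
  $\norm{J_\delta u}_{L^1(D)}\leq\norm{u}_{L^1(D)}$ for all $u\in H$
  and $\delta>0$;
\item[(iii)] $0\leq u\leq1$ implies $0\leq J_\delta u\leq1$ for all
  $\delta>0$.
\end{itemize}
Note that $J_\delta\colon V^*\to V$ exists by (i) and the Lax-Milgram
theorem.

\smallskip\noindent
\textbf{Assumption B.} The graph $\beta\subset\erre\times\erre$ is
maximal monotone, $0\in\beta(0)$, and the interior of its domain is
$(a,b)$, with $-\infty\leq a<0<b\leq\infty$.

\smallskip

We denote by $\beta^\circ(r)$ the element of $\beta(r)$ of least
modulus, by $j$ the lower semicontinuous convex function with $j(0)=0$
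and $\partial j=\beta$, and by $j^*$ its conjugate. The state space is
the closed convex set
\[
  K:=\{u\in H:\ a\leq u\leq b\text{ a.e.}\}.
\]

\noindent
\textbf{Assumption C.} The map
$B\colon\Omega\times[0,T]\times H\to\cL^2$ is progressively measurable
for each fixed $u\in H$. There are constants $N_B$ and $L_n$,
$n\in\enne$, and a progressive process $f\geq0$ with paths in
$L^2(0,T)$, such that
\begin{align*}
  \norm{B(t,u)}_{\cL^2}&\leq f(t)+N_B\norm{u}
  &&\text{for all }u\in H,\\
  \norm{B(t,u)-B(t,v)}_{\cL^2}&\leq L_n\norm{u-v}
  &&\text{if }\norm{u},\norm{v}\leq n.
\end{align*}

The next two conditions depend on $q\in[1,\infty]$ and are imposed only
where stated.
\begin{itemize}
\item[$(\mathrm{B}_q)$]
  $\displaystyle\int_a^0(1+\abs{\beta^\circ(r)})^{1-1/q}\,dr
  =\int_0^b(1+\abs{\beta^\circ(r)})^{1-1/q}\,dr=\infty$.
\item[$(\mathrm{C}_q)$] For each $n\in\enne$ there is a progressive
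  process $\gamma_n$ with paths in $L^q(0,T)$ such that
  $\norm{\rho(B(t,u))}_{L^q(D)}\leq\gamma_n(t)$ for all $u\in K$ with
  $\norm{u}\leq n$.
\end{itemize}
Condition $(\mathrm{C}_1)$ follows from Assumption C, and
$(\mathrm{B}_1)$ means that $\dom(\beta)=\erre$.

\subsection{The well-posedness criterion}
\begin{defi}
  \label{def:sol}
  Let $X_0$ be $H$-valued and $\cF_0$-measurable. A pair $(X,\xi)$ of
  measurable adapted processes, with values in $H$ and $L^1(D)$
  respectively, is a \emph{strong solution} to \eqref{eq:0} if
  \begin{itemize}
  \item[\emph{(i)}] almost surely, $X\in L^1(0,T;V)$ and
    $B(\cdot,X)\in L^2(0,T;\cL^2)$;
  \item[\emph{(ii)}] almost surely, $\xi\in L^1((0,T)\times D)$ and
    $\xi\in\beta(X)$ a.e.\ in $(0,T)\times D$;
  \item[\emph{(iii)}] for every $\phi\in V\cap L^\infty(D)$, almost
    surely, for all $t\in[0,T]$,
    \[
      \ip{X(t)}{\phi}+\int_0^t\ip{AX}{\phi}\,ds+\intt\xi\phi
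      =\ip[\big]{X_0+(B(\cdot,X)\cdot W)(t)}{\phi}.
    \]
  \end{itemize}
\end{defi}
Every strong solution in the sense of \cite[Definition~2.1]{MS} is one
in this sense. Uniqueness is understood up to indistinguishability for
$X$, and up to null subsets of $\Omega\times(0,T)\times D$ for $\xi$.

\begin{thm}
  \label{th:main}
  Equation \eqref{eq:0} has at most one strong solution. Suppose that
  $(\mathrm{B}_q)$ and $(\mathrm{C}_q)$ hold for some
  $q\in[1,\infty]$. Then a strong solution $(X,\xi)$ exists for every
  $K$-valued $\cF_0$-measurable $X_0$, and:
  \begin{itemize}
  \item[\emph{(a)}] almost surely, $X\in\cX$ and
    $j(X)+j^*(\xi)\in L^1((0,T)\times D)$;
  \item[\emph{(b)}] for every $p\in(0,\infty)$,
    \[
      \E\norm{X}_{\cX}^p
      +\E\Bigl(\intT\bigl(j(X)+j^*(\xi)\bigr)\Bigr)^{p/2}
      \lesssim\E\norm{X_0}^p+\E\norm{f}_{L^2(0,T)}^p;
    \]
  \item[\emph{(c)}] the map $X_0\mapsto X$ is continuous for
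    convergence in probability in $H$ and in $\cX$. If
    $\sup_nL_n<\infty$, then any two solutions satisfy
    $\E\norm{X-X'}_{\cX}^p\lesssim\E\norm{X_0-X_0'}^p$ for every
    $p\in(0,\infty)$.
  \end{itemize}
\end{thm}

There is no operator $A$ for which $(\mathrm{B}_q)$ can be weakened.

\begin{thm}
  \label{th:nec}
  Let $q\in[1,\infty]$ and suppose that $(\mathrm{B}_q)$ fails. For
  every $A$ satisfying Assumption A and every $T>0$ there are a
  stochastic basis, a real Wiener process $W$, and a real progressive
  process $g$ with $g^2\in L^q(\Omega\times(0,T))$, such that
  \begin{equation}
    \label{eq:g}
    dX+AX\,dt+\beta(X)\,dt\ni g(t)1_D\,dW,\qquad X(0)=0,
  \end{equation}
  has no strong solution. If $q=\infty$, this holds on every stochastic
  basis and for every constant $g>0$.
\end{thm}
The coefficient $B(t)=g(t)1_D$, with $U=\erre$, satisfies Assumption C
and $(\mathrm{C}_q)$. Thus the two theorems together give the criterion
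announced in the introduction.


\section{Examples and remarks}
\label{sec:ex}
Assumption A is implied by conditions (i)--(iii) of
\cite[Assumption~A]{MS}. It also holds for the operator associated with
any symmetric Dirichlet form on $H$, with $V$ the form domain. Examples
are the Neumann Laplacian on an arbitrary open set of finite measure,
the Ornstein-Uhlenbeck operator on a Gaussian space, and $A=0$. In
general these fall outside the compact and ultracontractive setting of
\cite{MS,MS-ref}.

\begin{ex}[Everywhere defined drifts]
  If $\dom(\beta)=\erre$, Theorem~\ref{th:main} applies with $q=1$ and
  $K=H$. For instance, $\beta(r)=e^r-1$ is admissible, although
  $j(r)/j(-r)\to\infty$ as $r\to\infty$. Under the hypotheses of
  \cite[Theorem~2.2]{MS}, part (b) with $p=2$ and the bound
  $\abs{\xi}\lesssim1+X\xi$ show that \emph{every} strong solution
  belongs to the class $\mathscr{J}$ of that paper.
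\end{ex}

\begin{ex}[Power singularities]
  Let $\beta(r)=r(1-r^2)^{-\alpha}$ on $(-1,1)$, with $\alpha>0$. Then
  $(\mathrm{B}_q)$ holds if and only if $\alpha(1-1/q)\geq1$. The
  threshold for noise with bounded variance is therefore $\alpha=1$,
  in any space dimension. The initial datum may take the values $\pm1$
  on sets of positive measure.
\end{ex}

\begin{ex}[Bounded variance]
  Let $B(u)e_k=\sigma_k(u)$, where
  $\sum_k\norm{\sigma_k}_{W^{1,\infty}(\erre)}^2<\infty$. Then
  Assumption C and $(\mathrm{C}_\infty)$ hold, whatever the values of
  $\sigma_k$ at $a$ and $b$. Condition $(\mathrm{B}_\infty)$ says that
  $j=\infty$ at each finite end of $(a,b)$. It fails for obstacle
  problems and for $\beta(r)=\log\frac{1+r}{1-r}$. By
  Theorem~\ref{th:nec}, the degeneracy of the noise assumed for the
  latter drift in \cite{Bert,SZ} cannot simply be dropped.
\end{ex}

\begin{rmk}
  For $q<\infty$ the process $g$ in Theorem~\ref{th:nec} is in general
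  random and unbounded. We do not claim that $(\mathrm{B}_q)$ remains
  necessary for smaller classes of coefficients, such as the
  deterministic ones or those with bounded Hilbert-Schmidt norm.
\end{rmk}


\section{Preliminaries}
\label{sec:prelim}

\subsection{Monotone graphs and Markovian resolvents}
We use the following standard facts (see \cite[Chapter~II]{Bmax}). If
$s\in\beta(r)$, then $rs=j(r)+j^*(s)\geq0$. The Yosida approximation
$\beta_\lambda:=\lambda^{-1}(I-(I+\lambda\beta)^{-1})$ is nondecreasing
and $1/\lambda$-Lipschitz, vanishes at $0$, and satisfies
$\beta_\lambda(r)\in\beta(r-\lambda\beta_\lambda(r))$. For $r\in(a,b)$
one has $\abs{\beta_\lambda(r)}\uparrow\abs{\beta^\circ(r)}$ as
$\lambda\downarrow0$.

The operator $J_\delta$ is a positive contraction of $H$ and extends to
a positive contraction of $L^1(D)$. As $\delta\to0$ it converges
strongly to the identity in $H$, hence in $L^1(D)$. By duality,
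$J_\delta^*=(I+\delta A^*)^{-1}$ is positive, contracts the $L^\infty$
norm, and maps $L^\infty(D)$ into $V\cap L^\infty(D)$. Define
$Q\colon H\to[0,\infty]$ by $Q(u):=\ip{Au}{u}$ if $u\in V$, and
$Q(u):=\infty$ otherwise. Since $Q+\norm{\cdot}^2$ is the square of an
equivalent Hilbert norm on $V$, the function $Q$ is lower
semicontinuous on $H$.

We call $(\psi,h)$ a \emph{test pair} if $\psi\colon\erre\to\erre$ is
nondecreasing and Lipschitz, $\psi(0)=0$, $h$ is bounded and
continuous, and $\psi'\leq h$ a.e. We then write
$\Psi(r):=\int_0^r\psi\geq0$.

\begin{lemma}
  \label{lm:BS}
  Let $u\in V$ with $Au\in H$, and let $(\psi,h)$ be a test pair with
  $\psi$ bounded. Then $\ip{Au}{\psi(u)}\geq0$. Moreover,
  $\ip{Au}{T_ku}\geq Q(T_ku)$ for every $k>0$.
\end{lemma}
\begin{proof}
  Put $A_\delta:=(I-J_\delta)/\delta=AJ_\delta$ on $H$, so that
  $A_\delta u=J_\delta Au\to Au$ in $H$. The function $\Psi$ is the
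  supremum of countably many affine functions $r\mapsto\alpha r+c$ with
  $c\leq0$. For each of them,
  $\alpha J_\delta u+c\leq J_\delta(\alpha u+c)\leq J_\delta\Psi(u)$.
  Hence $\Psi(J_\delta u)\leq J_\delta\Psi(u)$, and convexity and
  A(ii) give
  \[
    \delta\ip{A_\delta u}{\psi(u)}
    \geq\int_D\bigl(\Psi(u)-\Psi(J_\delta u)\bigr)\geq0.
  \]
  This proves the first claim. Next let $v:=T_ku$. As
  $(u-v)v=k\abs{u-v}$ and $\abs{v}\leq k$,
  \[
    \delta\ip{A_\delta(u-v)}{v}
    =k\norm{u-v}_{L^1(D)}-\ip{J_\delta(u-v)}{v}\geq0.
  \]
  Therefore $\ip{A_\delta u}{v}\geq\ip{A_\delta v}{v}
  =\delta\norm{A_\delta v}^2+Q(J_\delta v)$. Let $\delta\to0$ and use
  the lower semicontinuity of $Q$.
\end{proof}

\subsection{It\^o inequalities for processes with integrable drift}
In this subsection $Y_0$ is $H$-valued and $\cF_0$-measurable, and $G$
is progressive with paths in $L^2(0,T;\cL^2)$. The processes $Y$ and
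$\zeta$ are measurable and adapted, $Y$ is $H$-valued with paths in
$L^1(0,T;V)$, and $\zeta$ has paths in $L^1(0,T;L^1(D))$. We assume that
\begin{equation}
  \label{eq:lin}
  dY+AY\,dt+\zeta\,dt=G\,dW,\qquad Y(0)=Y_0,
\end{equation}
in the sense of Definition~\ref{def:sol}(iii). Test \eqref{eq:lin} with
$J_\delta^*\phi$, where $\phi$ ranges over a countable subset of
$L^\infty(D)$ separating the points of $L^1(D)$. Denoting the action of
$J_\delta$ by a superscript, we obtain the identity in $L^1(D)$
\begin{equation}
  \label{eq:delta}
  Y^\delta(t)+\int_0^t\bigl(AY^\delta+\zeta^\delta\bigr)\,ds
  =Y_0^\delta+(G^\delta\cdot W)(t),\qquad t\in[0,T],
\end{equation}
in which $AY^\delta=(Y-Y^\delta)/\delta\in L^1(0,T;H)$. In particular,
$Y=\lim_nY^{1/n}$ is indistinguishable from a predictable process.
Letting $\delta\to0$ in \eqref{eq:delta} also shows that $\zeta=0$
a.e.\ on any event on which $Y$ and $G$ vanish.

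\begin{prop}
  \label{prop:Ito}
  Let $(\psi,h)$ be a test pair with $\psi$ bounded. Almost surely, for
  all $t\in[0,T]$,
  \[
    \int_D\Psi(Y(t))+\intt\zeta\psi(Y)
    \leq\int_D\Psi(Y_0)+\int_0^t\ip{\psi(Y)}{G\,dW}
    +\frac12\intt h(Y)\rho(G).
  \]
  If $\psi=T_k$, the term $\int_0^tQ(T_kY)\,ds$ may be added to the
  left-hand side.
\end{prop}
\begin{proof}
  \textsc{Step 1.} Let $Z=Z_0+\int_0^\cdot v\,ds+F\cdot W$, where
  $Z_0$, $v$, $F$ are of the same type as $Y_0$, $\zeta$, $G$. We claim
  that
  \begin{equation}
    \label{eq:Z}
    \int_D\Psi(Z(t))\leq\int_D\Psi(Z_0)+\intt v\psi(Z)
    +\int_0^t\ip{\psi(Z)}{F\,dW}+\frac12\intt h(Z)\rho(F).
  \end{equation}
  We first record a continuity property. Suppose that, almost surely,
  \begin{equation}
    \label{eq:cv}
    \begin{gathered}
      Z_n(t)\to Z(t)\ \text{ in }L^1(D)\text{ for all }t,\\
      v_n\to v\ \text{ in }L^1((0,T)\times D),\qquad
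      F_n\to F\ \text{ in }L^2(0,T;\cL^2).
    \end{gathered}
  \end{equation}
  Then $\psi(Z_n)$ and $h(Z_n)$ converge boundedly in measure. Since
  $\Psi$ is Lipschitz and \eqref{eq:rho} holds, all Lebesgue integrals
  in \eqref{eq:Z}, written for $(Z_n,v_n,F_n)$, converge to those for
  $(Z,v,F)$. Moreover,
  \[
    \norm{F_n^*\psi(Z_n)-F^*\psi(Z)}_U\lesssim
    \norm{F_n-F}_{\cL^2}+\norm{F}_{\cL^2}\norm{\psi(Z_n)-\psi(Z)},
  \]
  which tends to $0$ in $L^2(0,T)$ by dominated convergence. So the
  stochastic integrals converge uniformly in $t$ in probability, hence
  almost surely along a subsequence.

  Let $P_n$ be the conditional expectations on $D$ associated with an
  increasing sequence of finite partitions that generates the
  $\sigma$-algebra. If $\psi\in C^1$, the finite-dimensional It\^o
  formula gives \eqref{eq:Z} for $(P_nZ,P_nv,P_nF)$. These satisfy
  \eqref{eq:cv}, so \eqref{eq:Z} holds for $Z$. This argument does not
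  use $\psi(0)=0$. For general $\psi$, apply it to the convolutions of
  $\psi$ and $h$ with a nonnegative mollifier. They converge to $\psi$
  uniformly and to $h$ boundedly and pointwise, and the claim follows.

  \smallskip\noindent
  \textsc{Step 2.} Apply \eqref{eq:Z} to \eqref{eq:delta}. This gives
  the asserted inequality for $(Y^\delta,\zeta^\delta,G^\delta)$, with
  the additional term $\int_0^t\ip{AY^\delta}{\psi(Y^\delta)}\,ds$ on
  the left. By Lemma~\ref{lm:BS} this term is nonnegative, and it is at
  least $\int_0^tQ(T_kY^\delta)\,ds$ if $\psi=T_k$. As $\delta\to0$,
  the triple $(Y^\delta,\zeta^\delta,G^\delta)$ converges to
  $(Y,\zeta,G)$ in the sense of \eqref{eq:cv}, so all other terms
  converge. The last assertion follows from Fatou's lemma and the lower
  semicontinuity of $Q$.
\end{proof}

\begin{coroll}
  \label{cor:mean}
  Assume that $\zeta Y\geq0$ a.e., $Y_0\in L^2(\Omega;H)$ and
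  $G\in L^2(\Omega\times(0,T);\cL^2)$. For every test pair $(\psi,h)$,
  \[
    \E\intT\zeta\psi(Y)\leq\E\int_D\Psi(Y_0)+\frac12\E\intT h(Y)\rho(G).
  \]
\end{coroll}
\begin{proof}
  Use Proposition~\ref{prop:Ito} with the pair $(T_k\circ\psi,h)$. The
  stochastic integral is then a martingale. Take expectations and note
  that $0\leq\zeta T_k(\psi(Y))\uparrow\zeta\psi(Y)$.
\end{proof}

\begin{coroll}
  \label{cor:en}
  Assume that $\zeta Y\geq0$ a.e. Then, almost surely,
  $\sup_t\norm{Y(t)}<\infty$ and, for all $t\in[0,T]$,
  \begin{equation}
    \label{eq:en}
    \norm{Y(t)}^2+2\int_0^tQ(Y)\,ds+2\intt\zeta Y\leq\Lambda(t),
  \end{equation}
  where $\Lambda$ is the continuous adapted process
  \[
    \Lambda(t):=\norm{Y_0}^2+2\int_0^t\ip{Y}{G\,dW}
    +\int_0^t\norm{G}_{\cL^2}^2\,ds.
  \]
\end{coroll}
\begin{proof}
  Define $\Lambda_k$ as $\Lambda$, with $T_kY$ in place of $Y$ in the
  stochastic integral. Since $T_k(r)^2\leq2\int_0^rT_k\leq r^2$,
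  Proposition~\ref{prop:Ito} with the pair $(T_k,1)$ gives
  \begin{equation}
    \label{eq:enk}
    \norm{T_kY(t)}^2+2\int_0^tQ(T_kY)\,ds+2\intt\zeta\,T_kY
    \leq\Lambda_k(t).
  \end{equation}
  Fix $n$, and let $\Gamma:=\{\norm{Y_0}^2\leq n\}$ and
  $\tau:=\inf\{t:\int_0^t\norm{G}_{\cL^2}^2\geq n\}\wedge T$. The number
  $m_k:=\E1_\Gamma\sup_{t\leq\tau}\Lambda_k(t)$ is finite, because
  $T_k$ is bounded. By Davis' inequality and \eqref{eq:enk},
  $m_k\leq2n+c(nm_k)^{1/2}$ with an absolute constant $c$. Hence
  $(m_k)$ is bounded, and by Fatou's lemma
  \[
    \sup_{t\leq\tau}\norm{Y(t)}^2
    \leq\liminf_k\sup_{t\leq\tau}\Lambda_k(t)<\infty
    \qquad\text{a.s.\ on }\Gamma.
  \]
  As $n$ is arbitrary, $Y$ has bounded paths in $H$. By dominated
  convergence $G^*T_kY\to G^*Y$ in $L^2(0,T;U)$ almost surely, so
  $\Lambda_k\to\Lambda$ uniformly in probability. Passing to the limit
  in \eqref{eq:enk} along a subsequence, with Fatou's lemma on the
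  left, yields \eqref{eq:en}.
\end{proof}

\begin{lemma}
  \label{lm:mom}
  Assume that $\zeta Y\geq0$ a.e. Let $\Gamma\in\cF_0$, let $\tau\leq T$
  be a stopping time, and suppose that, on $\Gamma$, one has
  $\norm{G}_{\cL^2}\leq f_0+N\norm{Y}$ a.e.\ in $(0,\tau)$, with $f_0$
  progressive and $N$ constant. Then, for every $p\in(0,\infty)$,
  \[
    \E1_\Gamma\Bigl(\sup_{t\leq\tau}\norm{Y(t)}^2
    +\int_0^\tau\norm{Y}_V^2\,ds+\int_0^\tau\!\!\int_D\zeta Y\Bigr)^{p/2}
    \lesssim\E1_\Gamma\bigl(\norm{Y_0}^p+\norm{f_0}_{L^2(0,\tau)}^p\bigr),
  \]
  with a constant depending only on $p$, $N$, $T$ and $C$.
\end{lemma}
\begin{proof}
  By \eqref{eq:en} and A(i), it suffices to estimate
  $\E1_\Gamma\sup_{t\leq\tau}\Lambda(t)^{p/2}$. We may replace $\Gamma$
  by $\Gamma\cap\{\norm{Y_0}^2<n\}$ and $\tau$ by
  $\tau\wedge\inf\{t:\Lambda(t)\geq n\}$, and let $n\to\infty$ at the
  end. Multiplying \eqref{eq:lin} by $1_\Gamma$, we can thus assume
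  that $\Gamma=\Omega$ and that $\Lambda$ is bounded up to time $\tau$.

  Let $\alpha>2N^2$, $S(t):=e^{-\alpha t}\Lambda(t)$ and
  $S^*:=\sup_{t\leq\tau}S(t)$. Since $\norm{Y}^2\leq\Lambda$,
  integration by parts gives, for $t\leq\tau$,
  \[
    S(t)+(\alpha-2N^2)\int_0^tS\leq\norm{Y_0}^2+2\int_0^tf_0^2+M(t),
  \]
  where $M$ is a continuous local martingale with
  $[M]_\tau\leq8S^*\int_0^\tau(f_0^2+N^2S)$. The Burkholder-Davis-Gundy
  and Young inequalities yield, with $c$ depending only on $p$,
  \begin{multline*}
    \E(S^*)^{p/2}+(\alpha-2N^2)^{p/2}\E\Bigl(\int_0^\tau S\Bigr)^{p/2}\\
    \leq c\E\bigl(\norm{Y_0}^p+\norm{f_0}_{L^2(0,\tau)}^p\bigr)
    +\frac12\E(S^*)^{p/2}+cN^p\E\Bigl(\int_0^\tau S\Bigr)^{p/2}.
  \end{multline*}
  The last two terms are finite, and are absorbed on the left if
  $\alpha$ is large.
\end{proof}

By monotonicity, the hypothesis $\zeta Y\geq0$ holds for any strong
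solution to \eqref{eq:0} and for the difference of any two. The same is
true with $\beta_\lambda$ in place of $\beta$.


\section{Convergence for a regularized equation}
\label{sec:reg}
In this section and the next, $X_0\in L^2(\Omega,\cF_0;H)$ is
$K$-valued and $G\in L^2(\Omega\times(0,T);\cL^2)$ is progressive. The
operator $A+\beta_\lambda\colon V\to V^*$ is monotone, Lipschitz, and
coercive up to a multiple of $\norm{\cdot}^2$. By the variational
existence theorem \cite{KR,Pard}, the equation
\begin{equation}
  \label{eq:reg}
  dX_\lambda+AX_\lambda\,dt+\beta_\lambda(X_\lambda)\,dt=G\,dW,
  \qquad X_\lambda(0)=X_0,
\end{equation}
has a unique adapted solution $X_\lambda\in L^2(\Omega;\cX)$. We set
$\xi_\lambda:=\beta_\lambda(X_\lambda)$.

Lemma~\ref{lm:mom}, with $N=0$ and $p=2$, has two consequences. First,
if $X_\lambda'$ corresponds to data $(X_0',G')$, then, uniformly in
$\lambda$,
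\begin{equation}
  \label{eq:stab}
  \E\norm{X_\lambda-X_\lambda'}_{\cX}^2\lesssim
  \E\norm{X_0-X_0'}^2+\E\int_0^T\norm{G-G'}_{\cL^2}^2\,ds.
\end{equation}
Second, $\E\intT\xi_\lambda X_\lambda$ is bounded. If $r>0$ and
$[-r,r]\subset(a,b)$, then
$\abs{\xi_\lambda}\leq\max_\pm\abs{\beta^\circ(\pm r)}
+\xi_\lambda X_\lambda/r$, and so
\begin{equation}
  \label{eq:L1}
  N_1:=\sup_{\lambda>0}\E\intT\abs{\xi_\lambda}<\infty.
\end{equation}

\begin{lemma}
  \label{lm:pen}
  Suppose that $\rho(G)$ is bounded on $\Omega\times(0,T)\times D$ and
  that $X_0$ takes its values in a fixed compact subinterval of
  $(a,b)$. Then
  \[
    \lambda\E\intT\xi_\lambda^2\lesssim\sqrt\lambda
    \qquad\text{for all }\lambda\in(0,1].
  \]
\end{lemma}
\begin{proof}
  Define
  \[
    \psi:=\lambda\beta_\lambda-T_{\sqrt\lambda}(\lambda\beta_\lambda),
    \qquad h:=1\wedge\bigl(\sqrt\lambda\,\abs{\beta_\lambda}\bigr).
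  \]
  The function $\psi$ is nondecreasing and $1$-Lipschitz, and it
  vanishes on the open set $\{h<1\}$. Thus $(\psi,h)$ is a test pair.
  Furthermore,
  \[
    \lambda\beta_\lambda^2\leq\beta_\lambda\psi
    +\sqrt\lambda\,\abs{\beta_\lambda},\qquad
    \Psi(X_0)\leq\lambda\abs{X_0\beta^\circ(X_0)}\lesssim\lambda.
  \]
  Corollary~\ref{cor:mean} and \eqref{eq:L1} now give
  \[
    \lambda\E\intT\xi_\lambda^2\leq\E\int_D\Psi(X_0)
    +\Bigl(\frac12\norm{\rho(G)}_{L^\infty}+1\Bigr)N_1\sqrt\lambda
    \lesssim\sqrt\lambda.\qedhere
  \]
\end{proof}

\begin{prop}
  \label{prop:cvg}
  The family $(X_\lambda)$ converges in $L^2(\Omega;\cX)$ as
  $\lambda\to0$.
\end{prop}
\begin{proof}
  \textsc{Step 1.} Let the data be as in Lemma~\ref{lm:pen}, and let
  $\mu/2\leq\lambda\leq\mu\leq1$. Since
  $\xi_\lambda\in\beta(X_\lambda-\lambda\xi_\lambda)$, monotonicity
  gives
  \[
    (\xi_\lambda-\xi_\mu)(X_\lambda-X_\mu)
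    \geq(\xi_\lambda-\xi_\mu)(\lambda\xi_\lambda-\mu\xi_\mu)
    \geq-2\bigl(\lambda\xi_\lambda^2+\mu\xi_\mu^2\bigr).
  \]
  The difference $Y:=X_\lambda-X_\mu$ has paths in $L^2(0,T;V)$ and
  solves $Y'+AY+\xi_\lambda-\xi_\mu=0$ in $L^2(0,T;V^*)$, with $Y(0)=0$.
  The deterministic energy identity therefore yields
  \[
    \norm{Y(t)}^2+2\int_0^tQ(Y)\,ds
    \leq4\intT\bigl(\lambda\xi_\lambda^2+\mu\xi_\mu^2\bigr).
  \]
  By Lemma~\ref{lm:pen},
  $\norm{X_\lambda-X_\mu}_{L^2(\Omega;\cX)}\lesssim\mu^{1/4}$. For
  arbitrary $0<\lambda<\mu\leq1$ we pass from $\mu$ to $\lambda$
  through the values $2^{-i}\mu$ and obtain
  \[
    \norm{X_\lambda-X_\mu}_{L^2(\Omega;\cX)}
    \lesssim\sum_{i\geq0}(2^{-i}\mu)^{1/4}\lesssim\mu^{1/4}.
  \]

  \noindent
  \textsc{Step 2.} For general data choose $a<a_n<0<b_n<b$ with
  $a_n\to a$ and $b_n\to b$. Put $X_0^n:=a_n\vee(X_0\wedge b_n)$ and
  $G^ne_k:=1_{\{\rho(G)\leq n\}}Ge_k$. Step 1 applies to these data.
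  Since $X_0$ is $K$-valued, $X_0^n\to X_0$ in $L^2(\Omega;H)$, while
  \[
    \E\int_0^T\norm{G-G^n}_{\cL^2}^2\,ds
    =\E\intT\rho(G)1_{\{\rho(G)>n\}}\to0.
  \]
  As \eqref{eq:stab} is uniform in $\lambda$, the family $(X_\lambda)$
  is Cauchy.
\end{proof}


\section{Well-posedness with additive noise}
\label{sec:add}
So far $\beta$ has been any graph satisfying Assumption B. The role of
$(\mathrm{B}_q)$ is to prevent the drifts $\xi_\lambda$ from
concentrating.

\begin{lemma}
  \label{lm:UI}
  Assume $(\mathrm{B}_q)$ and
  $\rho(G)\in L^q(\Omega\times(0,T)\times D)$. If $\lambda_n\to0$, then
  $(\xi_{\lambda_n})$ is uniformly integrable on
  $\Omega\times(0,T)\times D$.
\end{lemma}
\begin{proof}
  Put $\kappa:=1-1/q$ and fix $\varepsilon>0$. Since $X_0\leq b$, there
  is $r_0\in(0,b)$ with $\E\int_D(X_0-r_0)^+\leq\varepsilon$. By
  $(\mathrm{B}_q)$, the integral of $(1+\beta^\circ)^\kappa$ over
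  $(r_0,b)$ is infinite. By monotone convergence we can then find
  $r_1\in(r_0,b)$, a continuous $\chi\colon\erre\to[0,1]$ supported in
  $[r_0,r_1]$, and $\lambda_*>0$, such that
  \[
    m:=\int_\erre\chi\,(1+\abs{\beta_{\lambda_*}})^\kappa
    \geq\frac1\varepsilon.
  \]
  Consider the test pair
  \[
    h:=\frac1m\chi\,(1+\abs{\beta_{\lambda_*}})^\kappa,\qquad
    \psi(r):=\int_0^rh.
  \]
  One has $\psi=0$ on $(-\infty,r_0]$ and $\psi=1$ on $[r_1,\infty)$,
  so that $\Psi(r)\leq(r-r_0)^+$. For $\lambda\leq\lambda_*$ one also
  has $h\leq\varepsilon(1+\abs{\beta_\lambda})^\kappa$. Finally,
  $\xi_\lambda>\beta^\circ(r_1)$ implies $X_\lambda>r_1$.
  Corollary~\ref{cor:mean}, H\"older's inequality and \eqref{eq:L1}
  therefore give, for $\lambda\leq\lambda_*$,
  \begin{align*}
    \E\intT\xi_\lambda1_{\{\xi_\lambda>\beta^\circ(r_1)\}}
    &\leq\E\intT\xi_\lambda\psi(X_\lambda)
    \leq\varepsilon+\frac\varepsilon2
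      \E\intT(1+\abs{\xi_\lambda})^\kappa\rho(G)\\
    &\leq\varepsilon+\frac\varepsilon2
      \bigl(T\abs{D}+N_1\bigr)^\kappa\norm{\rho(G)}_{L^q}.
  \end{align*}
  Only finitely many $\lambda_n$ exceed $\lambda_*$, so the positive
  parts $\xi_{\lambda_n}^+$ are uniformly integrable. The negative
  parts are treated in the same way, using the integral over $(a,0)$.
\end{proof}

\begin{prop}
  \label{prop:add}
  Under the hypotheses of Lemma~\ref{lm:UI}, the equation
  \[
    dX+AX\,dt+\beta(X)\,dt\ni G\,dW,\qquad X(0)=X_0,
  \]
  has a unique strong solution $(X,\xi)$, and $X\in L^2(\Omega;\cX)$.
\end{prop}
\begin{proof}
  Let $X$ be the limit in Proposition~\ref{prop:cvg}. Endow
  $\Omega\times(0,T)$ with the progressive $\sigma$-algebra. By
  Lemma~\ref{lm:UI} and the Dunford-Pettis theorem, there is a sequence
  $\lambda_n\to0$ such that $\xi_n:=\xi_{\lambda_n}$ converges weakly in
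  $L^1(\Omega\times(0,T)\times D)$ to a progressive process $\xi$.

  Test \eqref{eq:reg} with $\phi\in V\cap L^\infty(D)$ at a fixed time.
  Each term converges at least weakly in $L^1(\Omega)$, which gives the
  identity of Definition~\ref{def:sol}(iii) at that time. Both sides
  are continuous in $t$, so it holds for all $t$ simultaneously.

  It remains to identify $\xi$. By \eqref{eq:L1}, the functions
  $x_n:=X_{\lambda_n}-\lambda_n\xi_n$ converge to $X$ in
  $L^1(\Omega\times(0,T)\times D)$, and $\xi_n\in\beta(x_n)$. Let
  $(r,s)\in\beta$. The sequence $T_1(x_n-r)$ converges boundedly in
  measure and $(\xi_n)$ is uniformly integrable. Hence the nonnegative
  functions $(\xi_n-s)T_1(x_n-r)$ converge weakly in $L^1$ to
  $(\xi-s)T_1(X-r)$, and so $(\xi-s)(X-r)\geq0$ a.e. Letting $(r,s)$
  range over a countable dense subset of $\beta$, we conclude by
  maximality that $\xi\in\beta(X)$ a.e.

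  Uniqueness follows from Lemma~\ref{lm:mom} and the observation after
  \eqref{eq:delta}.
\end{proof}


\section{Proof of the well-posedness theorem}
\label{sec:pf}
We prove Theorem~\ref{th:main} in four steps.

\smallskip\noindent
\textsc{Step 1.} Let $(X_1,\xi_1)$ and $(X_2,\xi_2)$ be strong
solutions with the same initial datum. Corollary~\ref{cor:en} provides
continuous adapted processes $\Lambda_i\geq\norm{X_i}^2$. The stopping
times
\[
  \tau_n:=\inf\{t:\Lambda_1(t)+\Lambda_2(t)\geq n^2\}\wedge T
\]
are almost surely equal to $T$ for large $n$. On $(0,\tau_n)$ we have
$\norm{B(\cdot,X_1)-B(\cdot,X_2)}_{\cL^2}\leq L_n\norm{X_1-X_2}$.
Lemma~\ref{lm:mom} with $f_0=0$ shows that $X_1=X_2$ on $[0,\tau_n]$.
Thus $X_1=X_2$, and then $\xi_1=\xi_2$ by the observation after
\eqref{eq:delta}.

\smallskip\noindent
\textsc{Step 2.} From now on $(\mathrm{B}_q)$ holds and $X_0$ is
$K$-valued. Assume first that $X_0\in L^2(\Omega;H)$, that $B$ is
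globally Lipschitz, and that
$\norm{\rho(B(t,u))}_{L^q(D)}\leq\gamma(t)$ for all $u\in H$, where
$\norm{\gamma}_{L^q(0,T)}$ is a bounded random variable. For
progressive $Y\in L^2(\Omega\times(0,T);H)$, Proposition~\ref{prop:add}
applies to $G=B(\cdot,Y)$. Call $\Phi(Y)$ the first component of the
solution. By Lemma~\ref{lm:mom} with $N=0$ and $\tau=t$,
\[
  \E\norm{\Phi(Y_1)(t)-\Phi(Y_2)(t)}^2
  \lesssim\int_0^t\E\norm{Y_1-Y_2}^2\,ds,\qquad t\in[0,T].
\]
Hence an iterate of $\Phi$ is a strict contraction. The fixed point of
$\Phi$ yields a strong solution to \eqref{eq:0} with paths in $\cX$.

\smallskip\noindent
\textsc{Step 3.} Now assume only $(\mathrm{C}_q)$. Choose $c_n>0$ with
$\P(\norm{\gamma_n}_{L^q(0,T)}>c_n)\leq1/n$, and define the stopping
times
\[
  \sigma_n:=\inf\{t:\norm{\gamma_n}_{L^q(0,t)}>c_n\}\wedge T.
\]
The map $t\mapsto\norm{\gamma_n}_{L^q(0,t)}$ is left-continuous, also
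for $q=\infty$, so $\norm{\gamma_n}_{L^q(0,\sigma_n)}\leq c_n$. Let
$\Pi_n$ be the projection of $H$ onto $\{u\in K:\norm{u}\leq n\}$. It is
a contraction that fixes $0$. Step 2 gives a solution $(X_n,\xi_n)$ for
the data
\[
  X_01_{\{\norm{X_0}\leq n\}},\qquad
  B_n(t,u):=1_{[0,\sigma_n]}(t)B(t,\Pi_nu).
\]
The process $X_n$ is $K$-valued, since $\xi_n\in\beta(X_n)$ and its
paths are continuous. Set
\[
  \tau_n:=\sigma_n\wedge\inf\{t:\norm{X_n(t)}\geq n\},\qquad
  \Omega_n:=\{\norm{X_0}\leq n,\ \tau_n=T\}.
\]
Then $B_n(\cdot,X_n)=B(\cdot,X_n)$ on $(0,\tau_n)$.

We have $\norm{B_n(t,u)}_{\cL^2}\leq f(t)+N_B\norm{u}$ for all $n$.
Apply Lemma~\ref{lm:mom} with $\Gamma=\{\norm{X_0}\leq k\}$ and
$\tau=\inf\{t:\norm{f}_{L^2(0,t)}\geq k\}\wedge T$. For all $k,R>0$ we
get
\begin{equation}
  \label{eq:tight}
  \P\Bigl(\sup_t\norm{X_n(t)}\geq R\Bigr)\leq\P(\norm{X_0}>k)
  +\P\bigl(\norm{f}_{L^2(0,T)}\geq k\bigr)+\frac{ck^2}{R^2},
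\end{equation}
with $c$ independent of $n$, $k$, $R$. Consequently $\P(\Omega_n)\to1$.

For $m>n$, Lemma~\ref{lm:mom} with $\Gamma=\{\norm{X_0}\leq n\}$,
$\tau=\tau_n\wedge\tau_m$, $f_0=0$ and $N=L_m$ shows that $X_n=X_m$ on
$\Omega_n\cap\Omega_m$. Hence $\xi_n=\xi_m$ there as well. It follows
that $(X_n,\xi_n)$ converges in probability in
$\cX\times L^1((0,T)\times D)$ to a progressive pair $(X,\xi)$ that
coincides with $(X_n,\xi_n)$ on $\Omega_n$. By the local property of
the stochastic integral, $(X,\xi)$ is a strong solution to
\eqref{eq:0}.

\smallskip\noindent
\textsc{Step 4.} Since $X\xi=j(X)+j^*(\xi)$, assertion (a) follows from
Step 3 and Corollary~\ref{cor:en}. Assertion (b) and the Lipschitz
estimate in (c) are Lemma~\ref{lm:mom} with $\Gamma=\Omega$ and
$\tau=T$, applied to $X$ and to $X-X'$.

Finally, let $X_0^i\to X_0$ in probability, with corresponding
solutions $X^i$. Let $\tau_{i,n}$ be the first time that
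$\norm{X^i}\vee\norm{X}\geq n$, or $T$ if there is none. The argument
for \eqref{eq:tight} shows that $\sup_i\P(\tau_{i,n}<T)\to0$ as
$n\to\infty$. Lemma~\ref{lm:mom} with
$\Gamma_i=\{\norm{X_0^i-X_0}\leq1\}$ gives, for fixed $n$,
\[
  \E1_{\Gamma_i\cap\{\tau_{i,n}=T\}}\norm{X^i-X}_{\cX}^2
  \lesssim_n\E1_{\Gamma_i}\norm{X_0^i-X_0}^2\to0.
\]
Hence $X^i\to X$ in probability in $\cX$. \qed


\section{Proof of the non-existence theorem}
\label{sec:nec}
Let $\kappa:=1-1/q$ and suppose that $(\mathrm{B}_q)$ fails. Replacing
$X$, $\beta$, $W$ by $-X$, $-\beta(-\,\cdot)$, $-W$ if necessary, we
may assume that the integral over $(0,b)$ is finite. In particular,
$b<\infty$. Define
\[
  \theta(r):=1+\max\beta(r)\quad(0\leq r<b),\qquad\theta(b):=1.
\]
Then $1\leq\theta<\infty$. Since $\theta=1+\beta^\circ$ outside a
countable set, $\theta^\kappa\in L^1(0,b)$.

We recall the Skorokhod problem on $[0,b]$ (see \cite{Tan}). For every
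continuous real function $w$ with $w(0)=0$ there is a unique continuous
triple $(z,\ell^0,\ell^b)$ such that $z=w+\ell^0-\ell^b$ takes values in
$[0,b]$, the functions $\ell^0$ and $\ell^b$ are nondecreasing and null
at zero, and $d\ell^0$ and $d\ell^b$ are carried by $\{z=0\}$ and
$\{z=b\}$, respectively. The triple depends on $w$ in a measurable and
non-anticipating way. We call $z$ the \emph{reflection} of $w$.

The first lemma shows that the existence of a strong solution imposes
a constraint on the paths of the noise.

\begin{lemma}
  \label{lm:cmp}
  Let $g$ be progressive with paths in $L^2(0,T)$, let $M:=g\cdot W$,
  and let $Z$ be the reflection of $M$. Assume that $Z<b$ a.e.\ in
  $\Omega\times(0,T)$ and that \eqref{eq:g} has a strong solution. Then
  there is a deterministic constant $c_0$ such that, almost surely,
  \[
    M(t)\leq b+c_0\int_0^t\theta(Z(s))\,ds\qquad\text{for all }t\in[0,T].
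  \]
\end{lemma}
\begin{proof}
  Let $(X,\xi)$ be the solution. We argue with $\omega$ fixed outside a
  null set.

  \smallskip\noindent
  \textsc{Step 1.} We show that $X\leq Z$. Since $X(t)\leq b$ for
  a.a.\ $t$, we have $J_\delta X(t)\leq bJ_\delta1$ for a.a.\ $t$. By
  \eqref{eq:delta} the path $J_\delta X$ is continuous in $L^1(D)$, so
  this inequality holds for all $t$. Write $Z=M+\ell^0-\ell^b$ and
  $y_\delta:=J_\delta(X-Z1_D)$. Then \eqref{eq:delta} becomes
  \[
    y_\delta(t)=-\int_0^t\bigl(Ay_\delta+Z\,AJ_\delta1+J_\delta\xi\bigr)\,ds
    +\bigl(\ell^b(t)-\ell^0(t)\bigr)J_\delta1.
  \]
  At almost every point of $D$ the right-hand side is a continuous
  function of $t$ of bounded variation. Let $\psi(r):=T_1(r^+)$. The
  chain rule and Fubini's theorem give
  \begin{align*}
    \int_D\Psi(y_\delta(t))
    ={}&-\int_0^t\ip{Ay_\delta}{\psi(y_\delta)}\,ds
      -\int_0^tZ\ip{AJ_\delta1}{\psi(y_\delta)}\,ds\\
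    &+\int_0^t\ip{J_\delta1}{\psi(y_\delta)}\,d(\ell^b-\ell^0)
      -\intt\psi(y_\delta)J_\delta\xi.
  \end{align*}
  The first term on the right is nonpositive by Lemma~\ref{lm:BS}. So is
  the second, because $Z\geq0$ and
  $AJ_\delta1=(1-J_\delta1)/\delta\geq0$. So is the third: its integrand
  is nonnegative, and it vanishes when $Z=b$, since then
  $y_\delta\leq0$. Letting $\delta\to0$ along a sequence, we obtain
  \[
    \int_D\Psi(X(t)-Z(t))\leq-\intt\xi\,\psi(X-Z)\leq0,
  \]
  as $X>Z\geq0$ implies $\xi\geq0$. Thus $X(t)\leq Z(t)\leq b$ for all
  $t$. By monotonicity of $\beta$, it follows that $\xi\leq\theta(Z)$
  a.e.

  \smallskip\noindent
  \textsc{Step 2.} The function $J_1^*1\in V$ is not zero and takes
  values in $[0,1]$. Choose $c>0$ such that $\phi:=cJ_1^*1$ has integral
  one. Then $A^*\phi=c-\phi$ takes values in $[0,c]$. Testing
  \eqref{eq:g} with $\phi$ and using Step 1,
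  \[
    M(t)=\ip{X(t)}{\phi}+\int_0^t\ip{X}{A^*\phi}\,ds+\intt\xi\phi
    \leq b+bc\abs{D}t+\int_0^t\theta(Z)\,ds.
  \]
  Since $\theta\geq1$, we can take $c_0:=1+bc\abs{D}$.
\end{proof}

\begin{lemma}
  \label{lm:occ}
  Let $z_\mu$ be the reflection of a real Brownian motion with constant
  drift $\mu\geq0$, started at $0$. For every $u>0$ and every Borel
  function $F\geq0$ on $[0,b]$,
  \[
    \E\int_0^uF(z_\mu(v))\,dv\leq\int_0^bF(y)
    \Bigl(2b+\bigl(2\mu u+u/b\bigr)e^{-2\mu(b-y)}\Bigr)\,dy.
  \]
\end{lemma}
\begin{proof}
  Both sides are integrals of $F$ against finite Borel measures on
  $[0,b]$, so we may assume that $F$ is continuous. It\^o's formula for
  $z_\mu^2$ gives $2b\E\ell^b(u)\leq(2\mu b+1)u$. Define
  $\varphi\in C^2([0,b])$ by
  \[
    \varphi(0)=0,\qquad\varphi'(r)=2\int_0^re^{-2\mu(r-y)}F(y)\,dy.
  \]
  Then $\frac12\varphi''+\mu\varphi'=F$, $\varphi'(0)=0$, and
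  $\varphi\leq2b\int_0^bF$. By It\^o's formula,
  \[
    \E\int_0^uF(z_\mu)\,dv=\E\varphi(z_\mu(u))+\varphi'(b)\E\ell^b(u),
  \]
  and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nec}]
  \textsc{Step 1.} We construct the noise. Fix $\varepsilon>0$ and put
  $u:=\varepsilon^2T$. Let $w$ be a standard Brownian motion on
  $[0,\infty)$, with augmented filtration $(\mathscr{G}_v)$ and
  reflection $z$. Define
  \[
    \sigma(v):=
    \begin{cases}
      \varepsilon\,\theta(z(v))^{1/(2q)},&v\leq u,\\
      \varepsilon,&v>u,
    \end{cases}
    \qquad\quad\eta(v):=\int_0^v\sigma^{-2}.
  \]
  Since $\varepsilon\leq\sigma<\infty$, the map $\eta$ is an increasing
  homeomorphism of $[0,\infty)$, and $\eta(u)\leq T$. Its inverse $\tau$
  consists of stopping times, with $\tau(t)\leq u+\varepsilon^2t$. Set
  \[
    \cF_t:=\mathscr{G}_{\tau(t)},\qquad
    W(t):=\int_0^{\tau(t)}\sigma^{-1}\,dw,\qquad g:=\sigma\circ\tau.
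  \]
  The process $W$ is a continuous $(\cF_t)$-martingale with
  $[W]_t=\eta(\tau(t))=t$, hence a Wiener process. The process $g$ is a
  Borel function of the continuous adapted processes $\tau$ and
  $z\circ\tau$, hence progressive. Stochastic integrals commute with
  continuous time changes \cite[Proposition~V.1.5]{RY}, so
  $M:=g\cdot W=w\circ\tau$. The reflection of $M$ is then
  $Z=z\circ\tau$.

  By Lemma~\ref{lm:occ} with $\mu=0$, the set $\{v:z(v)=b\}$ is almost
  surely Lebesgue-null. As $\eta$ is absolutely continuous, $Z<b$ a.e.
  If $q=\infty$, then $g=\varepsilon$. If $q<\infty$, the substitution
  $t=\eta(v)$ and the same lemma give
  \[
    \E\int_0^Tg^{2q}\,dt\leq
    \varepsilon^{2q-2}\E\int_0^u\theta(z)^\kappa\,dv
    +\varepsilon^{2q}T<\infty.
  \]
  In both cases $g^2\in L^q(\Omega\times(0,T))$.

  \smallskip\noindent
  \textsc{Step 2.} Suppose that \eqref{eq:g} has a strong solution.
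  Lemma~\ref{lm:cmp} at time $t=\eta(u)$, with the same substitution,
  yields
  \begin{equation}
    \label{eq:abs}
    w(u)\leq b+c_0\varepsilon^{-2}\int_0^u\theta(z(v))^\kappa\,dv
    \qquad\text{almost surely}.
  \end{equation}
  This is a statement about the path of $w$ on $[0,u]$ alone. By the
  Cameron-Martin theorem it also holds almost surely for Brownian
  motion with any drift $\mu>0$. Taking expectations under that law,
  applying Lemma~\ref{lm:occ}, and dividing by $\mu$, we obtain
  \[
    u\leq\frac b\mu+c_0\varepsilon^{-2}\int_0^b\theta(y)^\kappa
    \Bigl(\frac{2b}{\mu}+\Bigl(2u+\frac{u}{b\mu}\Bigr)
    e^{-2\mu(b-y)}\Bigr)\,dy.
  \]
  Since $\theta^\kappa\in L^1(0,b)$, the right-hand side tends to $0$ as
  $\mu\to\infty$ by dominated convergence. This contradicts $u>0$.

  Finally, let $q=\infty$ and $g=\varepsilon$, and let $W$ be a real
  Wiener process on any stochastic basis. If a strong solution existed,
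  Lemma~\ref{lm:cmp} would give \eqref{eq:abs} for the Brownian motion
  $w(v):=\varepsilon W(v/\varepsilon^2)$, $v\leq u$, and the same
  contradiction would follow.
\end{proof}


\end{document}
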